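\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Secretary Problems with Low-Entropy Arrival Order:\\ The Sharp Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly random arrival order lets a secretary algorithm select the best of $n$ items with probability $1/e$. Kesselheim, Kleinberg and Niazadeh asked how much of this randomness is needed, and identified $\Theta(\log\log n)$ as the least entropy that allows a constant success probability.

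We determine how the entropy depends on the success probability. For every $p=1/e-\eps>0$ with $\eps\ge n^{-1/3}$, the minimum is
\[
ep\,(\log\log n+2\log M)\pm O(\log\log M),\qquad M=\log\log n+1/\eps .
\]
The main step shows that any algorithm needs $\Omega(\log n/(\eps^2\log(1/\eps)))$ different orders to come within a small $\eps$ of $1/e$, even if it is told the order in advance. The classical algorithm needs only $O(\log n/\eps^2)$. We also point out an error in the original proof of the $\Omega(\log\log n)$ bound, and replace that argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

The guarantee of the classical secretary algorithm comes entirely from the randomness of the arrival order. With a fixed order, no algorithm can guarantee to select the best of $n$ items with probability above $1/n$. With a uniformly random order, which has entropy $\Theta(n\log n)$, probability $1/e$ is attainable. Kesselheim, Kleinberg and Niazadeh~\cite{KKN} studied the distributions between these extremes. They call a distribution over orders \emph{s-admissible} if it allows a constant success probability, and \emph{s-optimal} if it allows $1/e-o(1)$. Their entropy theorem states that $O(\log\log n)$ bits suffice for s-optimality, while $o(\log\log n)$ bits do not suffice for s-admissibility. This statement does not distinguish success probability $0.01$ from $0.36$.

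\begin{quotation}
\noindent{\bf Question 1:} \emph{What is the least entropy $H^*(n,p)$ of an arrival order that allows success probability $p$?}
\end{quotation}

Our main result, Theorem~\ref{thm:main} in \S\ref{sec:entropy}, answers this question. Write $p=1/e-\eps$ and $M=\log\log n+1/\eps$. Uniformly for $n^{-1/3}\le\eps<1/e$,
\[
ep\,(\log\log n+2\log M-\log\log M)-O(1)\ \le\ H^*(n,p)\ \le\ ep\,(\log\log n+2\log M)+O(1).
\]
For fixed $p<1/e$, this determines the first two terms:
\[
H^*(n,p)=ep\,\bigl(\log\log n+(2+o(1))\log\log\log n\bigr).
\]
Thus the best success probability grows linearly with the entropy, up to about $\log\log n$ bits. After that, each halving of the distance to $1/e$ costs asymptotically two more bits. The constant $2$ comes from a question about support size.

\begin{quotation}
\noindent{\bf Question 2:} \emph{How many different orders are needed for success probability $1/e-\eps$?}
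\end{quotation}

A sampling argument in \S\ref{sec:upper} shows that $O(\log n/\eps^2)$ orders suffice. In \S\ref{sec:mass} we show that this is optimal up to a factor $O(\log(1/\eps))$. The difficulty is that the lower bound must cover every algorithm. When the support is small, the items seen so far can reveal a great deal about those still to come, and any structure that the adversary plants may help the algorithm. We show that the adversary can nevertheless plant two items in such a way that the net harm is at least an inner product of two vectors. A near-optimal algorithm therefore yields a spherical code, and a bound on such codes applies.

The lower bound in~\cite{KKN} relies on a lemma about semitone sequences that is false as stated; Appendix~\ref{app:semitone} gives a counterexample. The entropy theorem itself is true and follows from our results, whose proofs do not use that lemma.

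\paragraph*{Related Work.}
The classical problem was solved in~\cite{Lindley,Dynkin,GM}. Apart from~\cite{KKN}, the closest work is that of Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO22,HKKO24}. They construct, in polynomial time, distributions of entropy $O(\log\log n)$ with success probability $1/e-O(\log\log n/\sqrt{\log n})$. Building on semitone sequences, they state a lower bound of $(p/9)\log\log n$ for constant competitive ratio $p$, which also covers multiple choices. They further show that $O(\log n)$ bits suffice to exceed $1/e$, and give other lower bounds for restricted distributions or algorithms. These results determine neither the leading constant of $H^*$ nor its dependence on $\eps$. Arsenis, Drosis and Kleinberg~\cite{ADK} study the analogue of Question~2 for threshold rules in prophet inequalities.

Several of our ingredients are known. The upper bound refines the sampling arguments of~\cite{KKN,HKKO24}. Lemma~\ref{lem:code} is a form of the standard bound on nearly orthogonal vectors~\cite{Welch,DGS,Alon}. Lemma~\ref{lem:eliminate} combines the nested sets of~\cite[Lemma~4]{KKN} with the folklore adversary whose values increase until a random time. The main new step is the reduction from arbitrary algorithms to vectors in \S\ref{sec:mass}.

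\paragraph*{Setting and Notations.}
The items are $[n]=\{1,\dots,n\}$. An \emph{order} is a permutation $\pi$, where $\pi(z)$ is the position of item $z$. An adversary fixes a \emph{ranking} of the items by value, and $\pi$ is then drawn from a distribution $\D$. As in~\cite{KKN}, an algorithm may be randomized and may depend on $\D$. It sees the relative ranks of the items that have arrived, and can select one item at the moment of its arrival. It succeeds if it selects the best item. Let $V(\D)$ be the largest success probability that can be guaranteed against all rankings. Then $H^*(n,p)$ is the least Shannon entropy of a distribution with $V(\D)\ge p$.

An \emph{informed} algorithm is also told $\pi$ at the start. We write $V^+(\D)\ge V(\D)$ for the corresponding value. All our lower bounds hold for informed algorithms.

The \emph{cutoff rule} skips $r$ items and then selects the first item that beats all earlier ones. For a suitable $r=n/e+O(1)$, it is optimal under the uniform order, with success probability $v_n=1/e+\Theta(1/n)$, $v_n>1/e$~\cite{GM}. A uniformly random ranking makes the order irrelevant, so $V^+(\D)\le v_n$ for every $\D$.

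Logarithms are to base $2$, except for $\ln$. Implicit constants are absolute, and $n$ is sufficiently large.

\section{Distributions with Small Support}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $K\ge1$ there is a multiset of $K$ orders such that, under the uniform distribution on it, the cutoff rule succeeds on every ranking with probability at least $v_n-O(\sqrt{(\log n)/K})$.
\end{theorem}

\begin{proof}
Let $z_1,z_2,\dots$ be the items in decreasing value. For $2\le j\le n$, let $E_j$ be the event that $\pi(z_j)\le r<\pi(z_1)$ and that $z_2,\dots,z_{j-1}$ arrive after $z_1$. These events partition the event of success. Under the uniform order, $E_j$ has probability $p_j\le(2/3)^{j-1}$, because it requires $j-1$ given items to arrive after position $r\ge n/3$.

Draw $K$ independent uniform orders. By the Chernoff bound, the frequency of $E_j$ falls below $p_j-2\sqrt{jp_j(\ln n)/K}$ with probability at most $n^{-2j}$. The event $E_j$ depends on the ranking only through $(z_1,\dots,z_j)$. Since $\sum_{j\ge2}n^jn^{-2j}<1$, some sample has no such shortfall for any $j$ and any ranking. The theorem follows because $\sum_j\sqrt{jp_j}=O(1)$.
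\end{proof}

\section{A Necessary Property of Near-Optimal Distributions}\label{sec:mass}

For the entropy bound we need more than a bound on the support size. We show that a near-optimal distribution gives little mass to every small set of orders.

\begin{theorem}\label{thm:mass}
There is a constant $C$ such that the following holds. If $n^{-1/3}\le\eps\le1/2$ and $V^+(\D)\ge1/e-\eps$, then every set $\Pi$ of at most $K$ orders satisfies
\[
\Prob_{\pi\sim\D}[\pi\in\Pi]\le C\eps\left(1+\sqrt{\frac{K\log(1/\eps)}{\log n}}\right).
\]
In particular, if also $\eps\le1/(2C)$, the support of $\D$ has size $\Omega(\log n/(\eps^2\log(1/\eps)))$.
\end{theorem}

The proof has three parts. First, the adversary builds the ranking one item at a time, with each new item becoming the best. A potential function measures how far the algorithm is from the cutoff rule when these items are random. Second, the adversary plants two chosen items among the random ones, and we bound their effect by an inner product. Third, the algorithm must tolerate every choice of the two items, so we obtain many vectors with small pairwise inner products.

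Throughout this section, fix an informed algorithm with guarantee $1/e-\eps$. Put $\tau=1/e$ and $\hat x=\max\{x,\tau\}$.

\subsection{Building the Ranking One Item at a Time}

It is convenient to make time continuous. A \emph{point} is an element $a=(z,\xi)$ of $\Omega=[n]\times[0,1)$. Its item is $z$, and its \emph{time} in the order $\pi$ is $x_\pi(a)=(\pi(z)-\xi)/n$. Give $\Omega$ the uniform probability measure. Each $x_\pi$ is then a measure-preserving bijection onto $(0,1]$.

A \emph{history} is a finite sequence of points, one per step. A step is \emph{fresh} if its item has not occurred earlier. We start from a fixed ranking, and each fresh step moves its item to the top. Other steps leave the ranking unchanged.

Fix $\pi$ and the algorithm's coins. Step $t$ is \emph{won} if it is fresh and the algorithm succeeds when run on the ranking obtained after step $t$. Let $x_t$ be the time of the $t$th point. Define the \emph{barrier} by $B_0=1$ and
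\[
B_t=\begin{cases}
B_{t-1}&\text{if }x_t>B_{t-1},\\
x_t&\text{if $x_t\le B_{t-1}$ and step $t$ is won},\\
1&\text{otherwise.}
\end{cases}
\]
The \emph{state} after step $t$ is the nonincreasing function $S(y)=\Prob[B_t\ge y]$ on $(0,1]$. Here $\pi$ is fixed, and the probability is over the coins and any random points of the history. Define
\[
\Phi(S)=\int_\tau^1\frac{S(s)}s\,ds\in[0,1],\qquad
\A S(x)=S(x)-\int_{\hat x}^1\frac{S(s)}s\,ds,\qquad
\phi(x)=1+\ln\hat x\ge0 .
\]
The operator $\A$ is linear, and Fubini's theorem gives
\begin{equation}\label{eq:meanA}
\int_0^1\A S=\int_0^\tau S .
\end{equation}
The \emph{gain} of a step is the probability that it is won, plus the change in $\Phi$.

\begin{lemma}\label{lem:step}
Consider a possibly random history with state $S$. There is a function $\beta$ with $0\le\beta\le S$, called the \emph{rejection function} of the next step, with the following properties.
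\begin{enumerate}
\item Appending the point with time $x$ has gain $\A S(x)-\beta(x)\phi(x)$ and gives the state
\[
y\mapsto S(y)\one[y\le x]+\beta(x)\one[y>x].
\]
\item Appending an independent uniform point gives the state $y\mapsto(1-y)S(y)+\int_0^y\beta$. Its gain is $\tau-R$, where the \emph{regret} $R$ is
\[
R=\int_0^\tau(1-S)+\int_\tau^1\beta\phi\ \ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a step $t$ with $x_t>B_{t-1}$ is never won. In this case $B_{t-1}=x_s$ for some won step $s<t$, and $x_{s+1},\dots,x_t>x_s$. Every item moved after step $s$ therefore arrives later than the item of step $s$. Up to the arrival of that item, the algorithm sees the same comparisons under the rankings after steps $s$ and $t$. It selects that item under both, so step $t$ is not won.

Now let $B$ be the current barrier, and append the point with time $x$. Let $\beta(x)$ be the probability that $B\ge x$ and the new step is not won. The step is then won with probability $S(x)-\beta(x)$. The formula for the new state follows from the definition of the barrier. The change in $\Phi$ is $\int_{\hat x}^1(\beta(x)-S(s))\,ds/s$, which proves the first part. The second follows by averaging over $x$ and using~\eqref{eq:meanA}.
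\end{proof}

A uniform step thus gains at most $\tau$ in every order. After a suitable history, the algorithm must gain almost this much on average, even if the adversary chooses some of the points.

\begin{lemma}\label{lem:base}
There is a fixed history $h$ of length at most $1+1/\eps$ with the following property. Extend $h$ by $m=O(1)$ points, each either fixed or independent and uniform, where the fixed points have distinct items not occurring in $h$. Then the total gain of these $m$ steps, averaged over $\pi\sim\D$, is at least $m\tau-O(\eps)$.
\end{lemma}

\begin{proof}
For a fixed history $h$, let $\bar\Phi(h)$ be the average over $\pi$ of $\Phi$ at its final state. Choose $h$ so that $\bar\Phi(h)+\eps|h|$ is within $\eps$ of its infimum. The empty history has value $1$, so $|h|\le1+1/\eps$. No extension by $m$ points can decrease $\bar\Phi$ by more than $(m+1)\eps$.

Each new step fails to be fresh with probability at most $(|h|+m)/n=O(\eps)$. Given any realization of the points in which it is fresh, it is won with probability at least $\tau-\eps$ over $\pi$ and the coins. Adding these bounds proves the lemma.
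\end{proof}

\subsection{Planting Two Items}

Let $N$ be a large absolute constant. Fix $\pi$, and extend $h$ by uniform steps numbered $-N,\dots,-1$, then a step $0$ with time $x$, and then uniform steps $1,2,3,4$. Write $S_j$ for the state before step $j$ and $\beta_j$ for its rejection function. For $j\ge1$ these depend on $x$, and we write $S_j^x$ and $\beta_j^x$.

Let $\kappa_\pi$ be the total regret of these $N+5$ steps when $x$ is also uniform. By Lemma~\ref{lem:base},
\begin{equation}\label{eq:kappa}
\E_\pi\kappa_\pi=O(\eps).
\end{equation}
We plant the second point at step $r\in\{1,2,3,4\}$, with weights $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,2,0,16)$. Define
\[
k_\pi(x,y)=\sum_{r=1}^4\lambda_r\bigl(\A S_0(x)+\A S_r^x(y)-2\tau\bigr),\qquad
\Gamma_\pi(x,y)=k_\pi(x,y)+k_\pi(y,x).
\]
These functions are $O(1)$, and $\iint\Gamma_\pi\le0$ by~\eqref{eq:meanA}.

Call a pair of points $a,b$ \emph{valid} if their items are distinct and do not occur in $h$. Apply Lemma~\ref{lem:base} to the extension with $a$ at step $0$ and $b$ at the last step $r$. Its uniform steps gain at most $\tau$ each. The two planted steps gain at most $\A S_0(x)$ and $\A S_r^x(y)$, where $x=x_\pi(a)$ and $y=x_\pi(b)$. Hence every valid pair satisfies
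\begin{equation}\label{eq:valid}
\E_\pi\,\Gamma_\pi(x_\pi(a),x_\pi(b))\ge-O(\eps).
\end{equation}
The next lemma bounds $\Gamma_\pi$ from above. It is essential that the bound holds pointwise, since harmful pairs may be very rare.

\begin{lemma}\label{lem:kernel}
There are absolute constants $N,\kappa_0,\gamma_0>0$ such that the following holds. For every $\pi$ there are a real function $c_\pi$ and a Hilbert-space-valued function $f_\pi$ on $(0,1]$, both bounded by $O(1)$, with $\int f_\pi=0$, $\int c_\pi\le O(\kappa_\pi)$, and
\[
\Gamma_\pi(x,y)\le c_\pi(x)+c_\pi(y)-\ip{f_\pi(x)}{f_\pi(y)}\qquad\text{for all }x\ne y.
\]
If $\kappa_\pi\le\kappa_0$, then in addition $\int\ip{f_\pi}{\mathbf e_\pi}^2\ge\gamma_0$ for some unit vector $\mathbf e_\pi$.
\end{lemma}

The proof is in Appendix~\ref{app:kernel}. It writes the main part of $-\Gamma_\pi$ as a bilinear form, which the weights $\lambda_r$ make positive definite. The algorithm's reaction to the first planted point is then absorbed by completing a square.

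\subsection{From Inner Products to the Number of Orders}

\begin{lemma}\label{lem:code}
Let $Y,Y'$ be independent, identically distributed vectors in the unit ball of a real Hilbert space. Let $0<\delta\le1$, let $j\ge1$ be an integer, and suppose $\Prob[\ip Y{Y'}>\delta]\le\delta^{2j+1}$. Then every orthogonal projection $P$ of rank at most $K$ satisfies
\[
\E\|PY\|^2\le6\delta\sqrt{1+K/j}.
\]
\end{lemma}

\begin{proof}
Put $G=\ip Y{Y'}$ and $\gamma=\E\|PY\|^2$. We have $\E G^{2j+1}=\|\E Y^{\otimes(2j+1)}\|^2\ge0$. The quantity $G^{2j}(G+2\delta)$ is at most $3\delta(2\delta)^{2j}$ when $G\le\delta$, and is always at most $3$. Therefore
\[
2\delta\,\E G^{2j}\le\E[G^{2j}(G+2\delta)]\le6\delta(2\delta)^{2j}.
\]
On the other hand, $\E G^{2j}$ is the squared Hilbert--Schmidt norm of the second-moment operator of $Y^{\otimes j}$. Compress this operator to the $j$th symmetric power of the range of $P$. The compression has trace $\E\|PY\|^{2j}\ge\gamma^j$, and rank at most $\binom{K+j-1}{j}\le(e(1+K/j))^j$. By Cauchy--Schwarz,
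\[
\gamma^{2j}\le(e(1+K/j))^j\cdot3(2\delta)^{2j}.
\]
Thus $\gamma^2\le12e\delta^2(1+K/j)$, and $12e<36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
By taking $C$ large, we may assume that $\eps$ is below a small absolute constant. Let $w_\pi$ be the probability of $\pi$. Working in the direct sum of the Hilbert spaces of Lemma~\ref{lem:kernel}, put
\[
Y(a)=\bigl(\sqrt{w_\pi}\,f_\pi(x_\pi(a))\bigr)_\pi,\qquad c(a)=\sum_\pi w_\pi c_\pi(x_\pi(a)).
\]
Both are bounded by $O(1)$. We have $\int Y=0$, and $\int c\le O(\eps)$ by~\eqref{eq:kappa}. By~\eqref{eq:valid}, every valid pair satisfies
\begin{equation}\label{eq:ip}
\ip{Y(a)}{Y(b)}\le c(a)+c(b)+O(\eps).
\end{equation}
The points whose item occurs in $h$ have measure $O(\eps)$. For any other point $a$, all $b$ outside a set of measure $O(\eps)$ form a valid pair with $a$. Integrating~\eqref{eq:ip} over $b$ gives $c(a)\ge-O(\eps)$. It follows that $\int|c|=O(\eps)$.

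Let $\Omega'$ consist of the points $a$ whose item does not occur in $h$ and which satisfy $c(a)\le A\eps$. Its complement has measure $O(1/A+\eps)$. For a large constant $A$, the set $\Omega'$ therefore has measure at least $1/2$. Since the $f_\pi$ are bounded, we may also ensure that
\[
\int_{\Omega'}\ip{f_\pi(x_\pi(a))}{\mathbf e_\pi}^2\,da\ge\gamma_0/2\qquad\text{whenever }\kappa_\pi\le\kappa_0 .
\]
Let $P$ project onto the span of the vectors $\mathbf e_\pi$ with $\pi\in\Pi$ and $\kappa_\pi\le\kappa_0$. By~\eqref{eq:kappa}, the orders with $\kappa_\pi>\kappa_0$ have mass $O(\eps)$. So, for $a$ uniform in $\Omega'$,
\[
\E\|PY(a)\|^2\ge\tfrac{\gamma_0}2\bigl(\Prob[\pi\in\Pi]-O(\eps)\bigr).
\]

Two independent uniform points of $\Omega'$ form a valid pair except with probability $2/n$. For such a pair,~\eqref{eq:ip} bounds the inner product by $O(\eps)$. Let $j$ be the largest integer with $\eps^{2j+1}\ge1/n$. Then $j\ge1$, and $5j\ge2j+3>\log n/\log(1/\eps)$. Scale $Y$ by a constant into the unit ball, and apply Lemma~\ref{lem:code} with $\delta$ a sufficiently large constant multiple of $\eps$. This gives $\E\|PY(a)\|^2=O(\eps\sqrt{1+K/j})$, and the theorem follows.
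\end{proof}

\section{Sharp Bound on the Entropy}\label{sec:entropy}

Write $\Lambda=\log\log n$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p=1/e-\eps$ with $n^{-1/3}\le\eps<1/e$, and let $M=\Lambda+1/\eps$. Then
\[
ep\,(\Lambda+2\log M-\log\log M)-O(1)\ \le\ H^*(n,p)\ \le\ ep\,(\Lambda+2\log M)+O(1).
\]
The upper bound is achieved by the cutoff rule. The lower bound holds even for informed algorithms.
\end{theorem}

Theorem~\ref{thm:mass} suffices for the lower bound when $\eps$ is very small. For larger $\eps$, a distribution can put much of its mass on a few orders. We need a single adversary that makes those orders useless and gives nothing away in the remaining ones. The next lemma provides it. For $Z\subseteq[n]$, let $\D|_Z$ denote the distribution of the order induced on $Z$.

\begin{lemma}\label{lem:eliminate}
Let $L\ge1$ be an integer and let $\Pi$ be a set of at most $(\log n)/(4L)$ orders. Let $\alpha=\Prob_{\pi\sim\D}[\pi\notin\Pi]$, let $\D'$ be $\D$ conditioned on $\pi\notin\Pi$, and put
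\[
u=\max_{|Z|\ge\sqrt n}V^+(\D'|_Z),
\]
with $u=0$ if $\alpha=0$. Then $V^+(\D)\le\alpha u+2/\sqrt L+n^{-1/4}$.
\end{lemma}

\begin{proof}
Put $\theta=1/\sqrt L$ and $U_1=[n]$, and let $\sigma_0$ be any ranking. For $t=1,\dots,L$, do the following.
\begin{enumerate}
\item For each $\pi\in\Pi$, call the last $\lceil\theta|U_t|\rceil$ items of $U_t$ in that order \emph{$\pi$-late}. Partition $U_t$ into at most $2^{|\Pi|}$ cells, according to the orders in which an item is late.
\item Draw two independent uniform items of $U_t$. Let $Z_t$ and $U_{t+1}$ be their cells.
\item Obtain $\sigma_t$ from $\sigma_{t-1}$ by moving $Z_t$ to the top. Using new randomness, rank $Z_t$ internally by an optimal mixed strategy of the adversary against informed algorithms for $\D'|_{Z_t}$. Such a strategy exists by the minimax theorem. If $\alpha=0$, rank $Z_t$ arbitrarily.
\end{enumerate}
The adversary plays $\sigma_T$, where $T$ is uniform in $[L]$.

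Given $U_t$, both $1/|Z_t|$ and $1/|U_{t+1}|$ have expectation at most $2^{|\Pi|}/|U_t|$. Hence, for $t\le L$, both $\E[1/|Z_t|]$ and $\E[1/|U_t|]$ are at most $2^{|\Pi|L}/n\le n^{-3/4}$.

Suppose first that $\pi\sim\D'$. Condition on $T$, $\sigma_{T-1}$ and $Z_T$. The algorithm then induces an informed algorithm for $\D'|_{Z_T}$, which samples the full order given its restriction to $Z_T$ and simulates the other items. So the conditional success probability is at most $V^+(\D'|_{Z_T})$. Since $\Prob[|Z_T|<\sqrt n]\le n^{-1/4}$, the success probability under $\D'$ is at most $u+n^{-1/4}$.

Now fix $\pi\in\Pi$ and the algorithm's coins. Let $E_t$ be the event that the algorithm succeeds on $\sigma_t$ and $Z_t$ is not $\pi$-late. Let $F_t$ be the event that $U_{t+1}$ is $\pi$-late in $U_t$. Then $\Prob[E_t\cap F_t]\ge\theta\,\Prob[E_t]$.

If $E_t\cap F_t$ occurs, every item moved after round $t$ lies in $U_{t+1}$ and so arrives after all of $Z_t$. On each later ranking $\sigma_{t'}$, the algorithm selects the same item of $Z_t$, and fails. The events $E_t\cap F_t$ are therefore disjoint, which gives $\sum_t\Prob[E_t]\le1/\theta$. Finally, $Z_t$ is $\pi$-late with probability at most $\theta+\E[1/|U_t|]$. The success probability in the order $\pi$ is thus at most $1/(\theta L)+\theta+n^{-3/4}$. Averaging the two cases proves the lemma.
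\end{proof}

In particular, support size $K$ allows success probability at most $O(\sqrt{K/\log n})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} By Theorem~\ref{thm:upper}, some $K=O(M^2\log n)$ orders give success probability at least $1/e-1/M\ge p$. Use them with probability $\alpha=p/(1/e-1/M)=ep+O(1/M)$, and otherwise use one fixed order. The cutoff rule succeeds with probability at least $p$. Since $\log K=O(M)$, the entropy is at most
\[
1+\alpha\log K\le ep\,(\Lambda+2\log M)+O(1).
\]

\emph{Lower bound.} Suppose $V^+(\D)\ge p$. List the probabilities of the orders as $w_1\ge w_2\ge\cdots$, and put $W(K)=\sum_{i\le K}w_i$. As $w_i\le1/i$, the entropy $H$ satisfies, for every $K^*\ge1$,
\begin{equation}\label{eq:entropy}
H\ge\sum_iw_i\log i\ge\int_0^{\log K^*}\bigl(1-W(2^t)\bigr)\,dt .
\end{equation}
We will use the bound $\int_0^{\log K^*}2^{t/2}dt\le3\sqrt{K^*}$.

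\emph{Case 1: $\eps\le1/\Lambda$.} Put $\ell=\log n/\log(1/\eps)$ and $K^*=\ell/\eps^2$. Theorem~\ref{thm:mass} gives $W(K)\le C\eps(1+\sqrt{K/\ell})$. Since $\eps\log K^*=O(1)$, inequality~\eqref{eq:entropy} yields
\[
H\ge(1-C\eps)\log K^*-3C\ge\log K^*-O(1).
\]
Here $1/\eps\le M\le2/\eps$, so $\log K^*=\Lambda+2\log M-\log\log M+O(1)$. This suffices because $ep\le1$.

\emph{Case 2: $\eps>1/\Lambda$.} Apply Lemma~\ref{lem:eliminate} with $L=\lceil\Lambda^2\rceil$ to the $K_0=\lfloor(\log n)/(4L)\rfloor$ most likely orders. Thus $\alpha=1-W(K_0)$. Put $\delta=\max\{1/e-u,1/\Lambda\}$. Since $u\le1/e+O(n^{-1/2})$, we have $u\le1/e-\delta+2/\Lambda$. The lemma then gives
\begin{equation}\label{eq:alpha}
ep\le\alpha(1-e\delta)+O(1/\Lambda).
\end{equation}
Next apply Theorem~\ref{thm:mass}, with error $\delta$, to $\D'|_Z$ for a set $Z$ that attains $u$. This is allowed because $|Z|\ge\sqrt n$ and $\delta\ge1/\Lambda$. With $\ell=\log n/\log\Lambda$, we obtain
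\[
W(K)-W(K_0)\le2C\alpha\delta\bigl(1+\sqrt{K/\ell}\bigr)\qquad(K\ge K_0).
\]
This also holds trivially if $\alpha=0$. Take $K^*=\ell\Lambda^2/(12C)^2$. For large $n$ we have $\Lambda\le\log K^*\le2\Lambda$ and $0\le\log(K^*/K_0)=O(\log\Lambda)$. By~\eqref{eq:entropy} and~\eqref{eq:alpha},
\begin{align*}
H&\ge\alpha\log K^*-2C\alpha\delta\Bigl(\log\frac{K^*}{K_0}+\frac{\Lambda}{4C}\Bigr)\\
&\ge\alpha\log K^*-\alpha\delta\Lambda\ \ge\ \alpha(1-e\delta)\log K^*\ \ge\ ep\log K^*-O(1).
\end{align*}
Here $\Lambda\le M\le2\Lambda$, so again $\log K^*=\Lambda+2\log M-\log\log M+O(1)$.
\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold as $n\to\infty$.
\begin{enumerate}
\item Fix $\gamma>0$. The best success probability with entropy at most $\gamma\log\log n$ is $\gamma/e+o(1)$ if $\gamma\le1$, and $1/e-(\log n)^{-(\gamma-1)/2+o(1)}$ if $\gamma>1$.
\item An s-optimal family of distributions with support size at most $K(n)$ exists if and only if $K(n)/\log n\to\infty$.
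\item For $1/e-n^{-1/3}\le p\le1/e$, we have $H^*(n,p)=\Theta(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply Theorem~\ref{thm:main} with $p$ fixed, and with $\eps=(\log n)^{-b}$ for fixed $b>0$. In the latter case $H^*=(1+2b+o(1))\Lambda$. The second part follows from Theorems~\ref{thm:upper} and~\ref{thm:mass}. In the third, the lower bound is Theorem~\ref{thm:main} at $\eps=n^{-1/3}$. The upper bound, already known from~\cite{HKKO22}, is Theorem~\ref{thm:upper} with $K=O(n^2\log n)$.
\end{proof}

\section{Conclusion}

The cutoff rule, run on a mixture of one fixed order and a random sample of orders, uses the least possible entropy up to an additive $\log\log M+O(1)$. Neither a more elaborate stopping rule nor advance knowledge of the order can save more than this.

We have not removed that last term. It comes from the factor $\log(1/\eps)$ between Theorems~\ref{thm:upper} and~\ref{thm:mass}, which enters only through Lemma~\ref{lem:code}. The same factor separates the Gilbert--Varshamov bound from the linear programming bound~\cite{MRRW} for binary codes of relative distance $1/2-\eps$. We also leave open the leading constant in the third part of Corollary~\ref{cor:main}, and whether a deterministic polynomial-time construction can match Theorem~\ref{thm:upper}.

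\appendix

\section{A counterexample for the semitone adversary}\label{app:semitone}

A sequence of items $z_1,\dots,z_s$ is \emph{semitone} for an order if each $z_t$ arrives before all, or after all, of $z_1,\dots,z_{t-1}$. The adversary of~\cite[Lemma~5]{KKN} ranks $z_t$ above all of $z_1,\dots,z_{t-1}$ with probability $1/t$, and below all of them otherwise, independently for each $t$. All other items rank lower. The lemma asserts that, in any order for which the sequence is semitone, every algorithm succeeds with probability at most $1/s$.

Consider an order that begins $z_1,z_2,\dots,z_s$. The sequence is semitone for it. The events that $z_t$ is the best so far are independent with probabilities $1/t$, exactly as under a uniform order. The success of the cutoff rule for $s$ items depends only on these events, so it has probability $v_s>1/e$. For $s=3$, this probability is already $1/2$. The error is in the second case of the proof, which overlooks that the algorithm sees whether $z_t$ is the best so far before deciding to select it.

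\section{Deferred proofs}\label{app:kernel}

\subsection*{Full proof of Lemma~\ref{lem:kernel}}

Fix $\pi$ and drop it from the notation. If $\kappa>\kappa_0$, take $f=0$ and let $c$ be a large constant. We therefore assume $\kappa\le\kappa_0\le1$. We choose $N$ first and $\kappa_0$ afterwards. Implicit constants below may depend on $N$, but not on $\kappa_0$.

For functions of a pair $x\ne y$, write $k\preceq k'$ if there are functions $c_1,c_2$, bounded by $O(1)$, such that
\[
k'(x,y)-k(x,y)+c_1(x)+c_2(y)
\]
is nonnegative everywhere and has integral $O(\kappa)$. This relation is transitive, and is preserved by sums and by exchanging the variables. It ignores bounded terms that depend on only one variable. We use two further rules.
\begin{enumerate}
\item[(a)] If $|k-k'|\le d(x)+d(y)$ for a bounded $d\ge0$ with $\int d=O(\kappa)$, then $k\preceq k'$.
\item[(b)] If $T^x(y)\le\tilde T^x(y)$ are bounded and $\iint(\tilde T-T)=O(\kappa)$, then $\A T^x(y)\preceq\A\tilde T^x(y)$.
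\end{enumerate}
For (a), take $c_1=c_2=d$. For (b), take $c_1(x)=e\int_0^1(\tilde T^x-T^x)$ and $c_2=0$.

\paragraph*{Step 1: Consequences of small regret.}
Let $\beta^*(s)=\one[s\le\tau]$. For a function $b$ with values in $[0,1]$, put
\[
\Delta(b)=\int_0^1|b(s)-\beta^*(s)|\,|s-\tau|\,ds .
\]
Since $|b-\beta^*|\le1$, we have $\int|b-\beta^*|\le2\sqrt{\Delta(b)}$.

Suppose $b$ is the rejection function of a uniform step. As $\phi(s)\ge s-\tau$, the regret of this step is at least $\int_\tau^1b(s)(s-\tau)\,ds$. The next state $S'$ satisfies $1-S'(y)\ge\int_0^y(1-b)$, so the regret of a following uniform step is at least $\int_0^\tau(1-b(s))(\tau-s)\,ds$. Consequently,
\[
\Delta(\beta_j)\le\kappa\quad(-N\le j\le0),\qquad \int_0^1\Delta(\beta_j^x)\,dx\le\kappa\quad(1\le j\le3).
\]
Put $\eta_j=\int\beta_j-\tau$ for $j<0$, and $\eta_j(x)=\int\beta_j^x-\tau$ for $1\le j\le3$. Then $|\eta_j|\le2\sqrt\kappa$ in the first case, and $\int\eta_j^2\le4\kappa$ in the second.

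From now on, write $\beta=\beta_0$ and
\[
d(y)=|\beta(y)-\beta^*(y)|\,\bigl(|y-\tau|+\sqrt\kappa\bigr),\qquad\text{so that }\int d\le3\kappa .
\]

\paragraph*{Step 2: Upper bounds on the states.}
Let
\[
\omega(y)=\sum_r\lambda_r(1-y)^{r-1}=1+2(1-y)+16(1-y)^3,\qquad P_j(y)=\sum_{r>j}\lambda_r(1-y)^{r-1-j}.
\]
Iterating Lemma~\ref{lem:step} gives
\begin{align}
\sum_r\lambda_rS_r^x(y)&=\omega(y)\bigl(S_0(y)\one[y\le x]+\beta(x)\one[y>x]\bigr)+\sum_{j=1}^3P_j(y)\int_0^y\beta_j^x,\label{eq:unroll}\\
S_0(y)&=(1-y)^NS_{-N}(y)+\sum_{j=1}^N(1-y)^{j-1}\int_0^y\beta_{-j}.\notag
\end{align}
Define $\bar S(y)=1$ for $y\le\tau$, and
\begin{equation}\label{eq:Sbar}
\bar S(y)=(1-y)^NS_{-N}(y)+\sum_{j=1}^N(1-y)^{j-1}(\tau+\eta_{-j})\qquad(y>\tau).
\end{equation}
Then $S_0\le\bar S$, and $\int(\bar S-S_0)\le\int_0^\tau(1-S_0)+\sum_{j=1}^N\Delta(\beta_{-j})=O(\kappa)$.

Next, $\int_0^y\beta_j^x$ is at most $y$ and at most $\tau+\eta_j(x)$. Taking a convex combination,
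\begin{equation}\label{eq:convex}
\int_0^y\beta_j^x\le\beta(y)y+(1-\beta(y))(\tau+\eta_j(x)).
\end{equation}
With $\beta^*$ in place of $\beta$, the gap in~\eqref{eq:convex} would integrate over $y$ to exactly $\Delta(\beta_j^x)$. Using $\beta$ adds
\[
\int_0^1(\beta-\beta^*)(y)\,(y-\tau-\eta_j(x))\,dy\le\kappa+2\sqrt\kappa\,|\eta_j(x)|.
\]
So the gap has double integral $O(\kappa)$.

Substitute $\bar S$ and~\eqref{eq:convex} into~\eqref{eq:unroll}, apply rule (b), and discard the terms that depend on one variable. We obtain $k\preceq k_1+k_2$, where
\begin{align*}
k_1(x,y)&=\one[y>x]\,\omega(y)(\beta(x)-\bar S(y))-\int_{\max\{x,y,\tau\}}^1\frac{\omega(s)}s(\beta(x)-\bar S(s))\,ds,\\
k_2(x,y)&=\sum_{j=1}^3\eta_j(x)\,\A[P_j\cdot(1-\beta)](y).
\end{align*}

\paragraph*{Step 3: The term $k_2$.}
In the Hilbert space $\mathcal H=\mathbb R\oplus L^2[\tau,1]$, define
\[
F(y)=\bigl(\beta(y),\ s\mapsto\one[y\le s]\bigr).
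\]
Every Lipschitz function $G$ on $[\tau,1]$ satisfies $G(\hat y)=G(1)-\int_\tau^1\one[y\le s]G'(s)\,ds$, which is an affine function of $F(y)$. Checking the cases $y\le\tau$ and $y>\tau$ shows that
\[
P_j(y)(1-\beta(y))=P_j(\hat y)-P_j(\tau)\beta(y)+O(d(y)).
\]
The integral part of $\A[P_j\cdot(1-\beta)](y)$ is an $O(1)$-Lipschitz function of $\hat y$. Hence $\A[P_j\cdot(1-\beta)](y)$ equals a constant plus $\ip{\ell_j}{F(y)}+O(d(y))$, for some $\ell_j\in\mathcal H$ of norm $O(1)$. Put $D(x)=\sum_{j=1}^3\eta_j(x)\ell_j$. By rule (a),
\begin{equation}\label{eq:k2}
k_2(x,y)\preceq\ip{D(x)}{F(y)},\qquad \|D(x)\|=O(1),\qquad\int\|D\|^2=O(\kappa).
\end{equation}

\paragraph*{Step 4: Symmetrizing $k_1$.}
In this step we write symmetric functions by their values for $x<y$. Put $\Gamma_1(x,y)=k_1(x,y)+k_1(y,x)$. Then
\[
\Gamma_1(x,y)=\omega(y)(\beta(x)-\bar S(y))-\int_{\hat y}^1\frac{\omega(s)}s\bigl(\beta(x)+\beta(y)-2\bar S(s)\bigr)\,ds .
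\]
Add the nonnegative term $\omega(y)\beta(y)(1-\beta(x))$. Its integral over $x<y$ is $O(\kappa)$. Indeed, the regions $x<y\le\tau$ and $\tau<x<y$ contribute $O(\Delta(\beta))$, and the region $x\le\tau<y$ contributes $O((\int|\beta-\beta^*|)^2)$.

Define
\[
q(y)=\omega(\hat y)-\int_{\hat y}^1\frac{\omega(s)}s\,ds,\qquad
g(y)=\omega(\hat y)\bar S(y)-2\int_{\hat y}^1\frac{\omega(s)\bar S(s)}s\,ds .
\]
Both functions are constant on $(0,\tau]$. We claim that
\begin{equation}\label{eq:G1}
\Gamma_1(x,y)\preceq\beta(x)q(y)+\beta(y)q(x)-\omega(\tau)\beta(x)\beta(y)-g(y).
\end{equation}
After the addition above, the left side minus the right side equals
\[
\begin{cases}
(\omega(\tau)-\omega(y))(1-\beta(x))(1-\beta(y))&\text{if }y\le\tau,\\
\beta(y)\bigl(q(y)-q(x)+\beta(x)(\omega(\tau)-\omega(y))\bigr)&\text{if }y>\tau .
\end{cases}
\]
In both cases this is $O(d(y))$, so rule (a) proves~\eqref{eq:G1}.

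Now put
\[
\rho(s)=-(s\omega(s))'=4s-3+16(1-s)^2(4s-1).
\]
This polynomial is strictly positive on $[\tau,1]$. That is clear for $s\ge3/4$. On $[1/3,3/4]$, the log-concave function $(1-s)^2(4s-1)$ is at least its smaller endpoint value $1/8$, so $\rho\ge1/3$ there. Since $q'=-\rho/s$ on $(\tau,1)$,
\begin{equation}\label{eq:q}
q(y)=q(1)+\int_\tau^1\one[y\le s]\,\frac{\rho(s)}s\,ds .
\end{equation}

To treat $g$, use~\eqref{eq:Sbar} to write $s\bar S(s)=\tau+\zeta(s)+\chi(s)$ on $(\tau,1]$, where
\[
\zeta(s)=-\tau(1-s)^N+\sum_{j=1}^N\eta_{-j}\,s(1-s)^{j-1},\qquad \chi(s)=s(1-s)^NS_{-N}(s).
\]
For $N\ge2$, both $\chi$ and $s\omega$ are nonnegative and nonincreasing on this interval, and hence so is $s\omega\chi$. Choose $N$ large, and then $\kappa_0$ small, so that $|(s\omega\zeta)'|\le\tau\rho/4$ on $[\tau,1]$. As Stieltjes measures on $(\tau,1]$, we then have
\[
-dg=-s^{-2}\,d(s^2\omega\bar S)\ge\frac{3\tau}4\,\frac{\rho(s)}{s^2}\,ds .
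\]
Equation~\eqref{eq:Sbar} also gives $\bar S(\tau+)\le1+2e\sqrt\kappa$. So $g(\tau+)-g(\tau)\le J$, where $J=2e\,\omega(\tau)\sqrt\kappa$. It follows that
\begin{equation}\label{eq:g}
g(y)=g(1)+\frac{3\tau}4\int_\tau^1\one[y\le s]\,\frac{\rho(s)}{s^2}\,ds-J\beta^*(y)+g_0(y),
\end{equation}
where $g_0$ is bounded, nonnegative and nonincreasing.

For $x<y$, we have $\one[y\le s]=\one[x\le s]\one[y\le s]$ and $g_0(y)=\min\{g_0(x),g_0(y)\}$. Also,
\[
J\beta^*(y)=J\beta^*(x)\beta^*(y)=J\beta(x)\beta(y)+O(d(x)+d(y)).
\]
Substituting~\eqref{eq:q} and~\eqref{eq:g} into~\eqref{eq:G1} therefore gives
\begin{equation}\label{eq:form}
\Gamma_1(x,y)\preceq-\ip{QF(x)}{F(y)}-\min\{g_0(x),g_0(y)\}.
\end{equation}
Here $Q$ is the bounded self-adjoint operator on $\mathcal H$ whose quadratic form at $(t,\psi)$ is
\[
(\omega(\tau)-J)\,t^2-2t\int_\tau^1\psi(s)\frac{\rho(s)}s\,ds+\frac{3\tau}4\int_\tau^1\psi(s)^2\frac{\rho(s)}{s^2}\,ds .
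\]

\paragraph*{Step 5: Completing the square.}
We have $2t\psi/s\le\frac3{2\tau}t^2+\frac{2\tau}3\psi^2/s^2$ and $\int_\tau^1\rho=\tau\omega(\tau)-1$. So the quadratic form of $Q$ is at least
\[
\Bigl(\frac{3e-\omega(\tau)}2-J\Bigr)t^2+\frac\tau{12}\int_\tau^1\psi(s)^2\frac{\rho(s)}{s^2}\,ds .
\]
Now $\omega(\tau)<7$ and $3e>8$, and $J\le1/4$ for small $\kappa_0$. Thus $Q$ is positive definite, with $\|Q^{-1}\|=O(1)$.

Put $\tilde F=F-Q^{-1}D$. Then
\begin{multline*}
-\ip{QF(x)}{F(y)}+\ip{D(x)}{F(y)}+\ip{D(y)}{F(x)}\\
=-\ip{Q\tilde F(x)}{\tilde F(y)}+\ip{Q^{-1}D(x)}{D(y)} .
\end{multline*}
The last term is $O(\|D(x)\|^2+\|D(y)\|^2)$, so rule (a) removes it. Define
\[
\tilde f(x)=\bigl(Q^{1/2}\tilde F(x),\ \one_{[0,g_0(x)]}\bigr)\in\mathcal H\oplus L^2[0,\infty),\qquad f=\tilde f-\int\tilde f .
\]
Centering changes inner products only by terms that depend on one variable. Hence~\eqref{eq:k2} and~\eqref{eq:form} give $\Gamma(x,y)\preceq-\ip{f(x)}{f(y)}$.

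Let $c_1,c_2$ witness this relation, and put $c=(c_1+c_2)/2$. By symmetry, the function
\[
c(x)+c(y)-\ip{f(x)}{f(y)}-\Gamma(x,y)
\]
is nonnegative and has integral $O(\kappa)$. This is the required pointwise inequality. Since $\int f=0$ and $\iint\Gamma\le0$, it also gives $\int c\le O(\kappa)$.

Finally, let $t(x)$ be the real coordinate of $\tilde F(x)$. By Step~1 and~\eqref{eq:k2}, $\int(t-\beta^*)^2=O(\sqrt\kappa)$. The variance of $\beta^*$ is $\tau(1-\tau)>1/5$, so $t$ has variance at least $1/5$ when $\kappa_0$ is small. Moreover, $t(x)$ is the inner product of $\tilde f(x)$ with a fixed vector of norm at most $\|Q^{-1/2}\|=O(1)$. Normalizing that vector gives a unit vector $\mathbf e$ with $\int\ip f{\mathbf e}^2\ge\gamma_0$, for an absolute constant $\gamma_0>0$. \qed

\end{document}
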